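\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\F}{\mathbb F_2}
\newcommand{\K}{\mathbb K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\tu}{t_{\mathrm u}}
\newcommand{\tp}{t_{\mathrm p}}
\DeclareMathOperator{\Stab}{Stab}

\title{On the exact $T$-count of comparison, increment, and controlled Clifford gates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $T$-count of a quantum gate is the least number of magic states $\ket T$
needed to implement it exactly with Clifford gates, Pauli measurements, and
feedforward. Suppose that a gate has stabilizer nullity $\nu$ and coincides with
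a Clifford gate on a subspace cut out by $r$ Pauli constraints. Using a $2$-adic
norm attached to the Barnes--Wall lattice, we prove that its $T$-count is at
least $2(\nu-r)$ if every measurement is deterministic or uniformly random and
the ancillas are returned clean. In this model, the $n$-bit comparator,
incrementer, adder, and controlled swap have $T$-counts exactly $4n$, $4n-8$,
$4n-4$, and $4n$, and the $T$-count of every controlled Clifford gate is
determined to within one. For arbitrary measurements, even with postselection,
we prove the lower bound $(\nu-r)/\log_2\frac32\approx1.709(\nu-r)$.
\end{abstract}

\section{Introduction}
In fault-tolerant quantum computation, Clifford gates and Pauli measurements are
regarded as cheap, while every $T$ gate consumes a specially prepared state.
Many algorithms spend most of these states on comparisons, counters, additions,
and controlled swaps. So it is natural to ask whether the standard circuits for
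these operations can be improved.

Jones \cite{Jones} showed that, with the help of a measurement, the Toffoli gate
costs four $T$ gates. Gidney \cite{Gidney} recast this as a temporary AND, which
is computed with four $T$ gates and erased with none, and obtained an $n$-bit
adder with $4n-4$ $T$ gates. The same method gives comparators, incrementers, and
controlled swaps with $4n+O(1)$ $T$ gates.

Lower bounds for circuits with measurements were studied by Beverland, Campbell,
Howard, and Kliuchnikov \cite{BCHK}. They introduced the stabilizer nullity,
which was extended to unitaries in \cite{JW}. They also singled out the circuits
whose measurement outcomes have probability $1/2$, a class containing the
circuits above, and for this class they obtained tight bounds on the number of
$CCZ$ states. For the number of $T$ states, a constant factor remained
undetermined. The nullity gives $2n+O(1)$ for the comparator, the incrementer,
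and the controlled swap, and $3n-3$ for the adder. (For the adder, which can
produce $n-1$ $CCZ$ states, the stabilizer extent gives about $3.63(n-1)$.)
Controlled Clifford gates were considered in \cite{KL} and \cite{LHCAR}. The
latter paper places their exact $T$-count between $\delta+1$ and $2\delta+3$,
where $\delta$ is the number of independent Pauli operators moved by the Clifford
gate. Among the known sharp results, it was proved in \cite{BM} that two $CCZ$
states need eight $T$ states and that the $CCCZ$ state needs six, and in
\cite{Mazumder} the $T$-count of parallel $CCZ$ gates was found for circuits
without measurements and Hadamard gates.

In this paper we determine the constant for circuits whose measurements are
deterministic or uniformly random and whose ancillas are returned clean. For
unrestricted circuits we do not determine it, but we prove a bound that exceeds
$85\%$ of this value and holds for each sequence of measurement outcomes
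separately. With $\gamma=1/\log_2\frac32=1.709\ldots$, the results are as follows.
\begin{center}
\begin{tabular}{l|c|c|c}
gate & nullity & unbiased circuits & all circuits\\ \hline
comparator & $2n+1$ & $4n$ & $\ge 2\gamma n$\\
incrementer & $2n-3$ & $4n-8$ & $\ge 2\gamma(n-2)$\\
adder & $3n-3$ & $4n-4$ & $\ge 2\gamma(n-1)$\\
controlled swap & $2n+1$ & $4n$ & $\ge 2\gamma n$\\
controlled Clifford & $\delta+1$ & $2\delta$ or $2\delta+1$ & $\ge\gamma\delta$
\end{tabular}
\end{center}

The proof runs one circuit on two inputs. On a maximally entangled input, the
output has large nullity, so the circuit can make only few essential
measurements. On a slightly restricted input, the gate acts as a Clifford gate,
so these few measurements must turn all the $T$ states into a stabilizer state.
We show that this takes many measurements, by a divisibility argument for
unbiased circuits and by a rank argument in general.

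The divisibility argument uses the invariance of the Barnes--Wall lattice under
the Clifford group \cite{NRS,KSch}. Related arithmetic quantities are the dyadic
monotone of \cite{BCHK} and the Barnes--Wall norm of Kalra and Sinha \cite{KS}.
Those papers show that the quantity cannot grow under suitable measurements. We
need the opposite kind of estimate, that for some outcome it cannot fall fast.

The circuit models are defined in Section~\ref{s:def}. In Section~\ref{s:prop},
we count the essential measurements and recall the temporary AND. The general
lower bounds are proved in Section~\ref{s:main}. In Section~\ref{s:gates}, we
derive the table and state what remains open.

\section{Definitions}\label{s:def}
Put $\omega=e^{i\pi/4}$ and $\ket T=(\ket0+\omega\ket1)/\sqrt2$. The Pauli
operators on $N$ qubits, taken up to phase, are identified with the vectors of
$\F^{2N}$, and we use Hermitian representatives. The symplectic form
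$\langle P,Q\rangle$ is $0$ if $P$ and $Q$ commute and $1$ otherwise; $\perp$
refers to this form. A \emph{Clifford gate} is a unitary normalizing the Pauli
group, and a \emph{stabilizer state} is the image of $\ket{0\ldots0}$ under a
Clifford gate.

For a nonzero $N$-qubit vector $\psi$, let $\Stab\psi$ be the space of Pauli
operators having $\psi$ as an eigenvector. The \emph{nullity}
$\nu(\psi)=N-\dim\Stab\psi$ is nonnegative, is additive under tensor products,
vanishes on stabilizer states, and equals $1$ on $\ket T$ \cite{BCHK}. Let
$\Phi=2^{-n/2}\sum_x\ket x\ket x$; its first $n$ qubits are the \emph{reference}
and the others are the \emph{data}. The nullity of an $n$-qubit unitary $U$ is
\cite{JW}
\begin{equation}\label{eq:nu}
\nu(U)=\nu\bigl((I\otimes U)\Phi\bigr)
=2n-\dim\{P: UPU^\dagger\text{ is a Pauli operator}\}.
\end{equation}
We say that $U$ is \emph{Clifford in codimension $r$} if there are independent
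commuting Pauli operators $Q_1,\ldots,Q_r$ and a Clifford gate $C$ such that
\begin{equation}\label{eq:E}
UE=CE,\qquad\text{where } E=\prod_{l=1}^r\frac{I+Q_l}2 .
\end{equation}

A \emph{circuit with $t$ magic states} acts on the data and on auxiliary qubits
prepared in the state $\ket T^{\otimes t}\ket{0\ldots0}$. It is a finite tree of
steps. A step is a Clifford gate or a measurement of a Pauli operator $P$, and it
may depend on the earlier outcomes. A \emph{branch} is a complete sequence of
outcomes. It defines a linear map, in which each measurement is replaced by the
corresponding projector $(I\pm P)/2$. The branch \emph{implements} $U$ if this map
is $w\mapsto Uw\otimes\eta$ for some vector $\eta\ne0$ of the auxiliary qubits.

The \emph{postselected $T$-count} $\tp(U)$ is the least $t$ such that some branch
of some circuit with $t$ magic states implements $U$. If an adaptive
Clifford+$T$ protocol realizes $U$ exactly, then each of its runs of positive
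probability implements $U$. Hence $\tp(U)$ bounds from below both the worst-case
and the expected number of $T$ gates, whatever is measured or discarded.

A circuit is an \emph{unbiased circuit for $U$} if
\begin{itemize}
\item every branch with a nonzero map implements $U$, with $\eta$ proportional
to $\ket{0\ldots0}$;
\item every measurement outcome has probability $0$, $1/2$, or $1$, given the
earlier outcomes.
\end{itemize}
By the first condition, the probability of a branch is $\|\eta\|^2$ for every
input, even one entangled with the reference. So the probabilities in the second
condition do not depend on the input. Note that the measurements used to reset
auxiliary qubits are also subject to the second condition.

Let $\K$ be the field generated over $\mathbb Q$ by all roots of unity whose
order is a power of $2$. An unbiased circuit may in addition borrow a
\emph{catalyst}, which is a unit vector $\chi$ with entries in $\K$; then $\eta$
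must be proportional to $\ket{0\ldots0}\otimes\chi$. The least number of magic
states in an unbiased circuit for $U$ is denoted by $\tu(U)$. None of our upper
bounds uses a catalyst.

\section{Properties of adaptive circuits}\label{s:prop}
The first lemma of this section is common to both lower bounds. The second is
known, and is needed only for the matching constructions.

Fix $E$ as in \eqref{eq:E} and a branch of a circuit. Let $\Psi_j$ and $\Psi'_j$
be the unnormalized vectors obtained after $j$ steps from the inputs $\Phi$ and
$(I\otimes E)\Phi$, respectively. We have $(I\otimes E)\Phi=(E^\top\otimes I)\Phi$,
and the circuit does not touch the reference. Therefore
\begin{equation}\label{eq:two}
\Psi'_j=E^\top\Psi_j,
\end{equation}
where $E^\top$ acts on the reference. Let $\cA$ be the span of
$Q_1^\top,\ldots,Q_r^\top$, also acting on the reference. Define spaces $\cB_j$
of commuting Pauli operators by $\cB_0=\Stab\Psi_0\cap\cA^\perp$ and
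$$
\cB_{j+1}=\begin{cases}
G\cB_jG^\dagger&\text{if the next step is a Clifford gate }G,\\
\mathrm{span}(P)+(\cB_j\cap P^\perp)&\text{if it is a measurement of }P.
\end{cases}
$$
We call the measurement \emph{essential} if $P\in\cB_j^\perp\setminus\cB_j$.
Whether it is essential depends only on the earlier outcomes. The case analysis
below is the one used in \cite{BCHK} to show that the nullity is monotone.

\begin{lemma}\label{l:count}
{\rm(a)} If the measurement of $P$ is not essential, then either
$P\Psi'_j=\pm\Psi'_j$, or $\Psi'_{j+1}=\frac12(Q\pm P)\Psi'_j$ for a Pauli
operator $Q$ anticommuting with $P$. In the latter case, $(Q\pm P)/\sqrt2$ is a
Clifford gate.

{\rm(b)} If the branch implements $U$ and returns the catalyst, if there is one,
then the number $k$ of its essential measurements satisfies
\begin{equation}\label{eq:k}
k\le t-\nu(U)+r .
\end{equation}
\end{lemma}
\begin{proof}
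By induction, every element of $\cB_j$ maps $\Psi_j$ to $\pm\Psi_j$. Also
$\cB_j\subseteq\cA^\perp$, because the gates and the measured operators act
trivially on the reference. So the elements of $\cB_j$ commute with $E^\top$, and
by \eqref{eq:two} they map $\Psi'_j$ to $\pm\Psi'_j$.

(a) If $P\in\cB_j$, we have the first alternative. Otherwise $P$ anticommutes
with some $Q\in\cB_j$. Choosing the sign of $Q$ so that $Q\Psi'_j=\Psi'_j$, we
get $(I\pm P)\Psi'_j=(Q\pm P)\Psi'_j$. The operator $(Q\pm P)/\sqrt2$ is
Clifford-conjugate to a Hadamard gate.

(b) An essential measurement increases $\dim\cB_j$ by one, and the other steps
preserve it. We have $\dim\cB_0\ge\dim\Stab\Psi_0-r$, and after the last step $e$
we have $\dim\cB_e\le\dim\Stab\Psi_e$. Hence $k\le\nu(\Psi_0)-\nu(\Psi_e)+r$.
Finally, $\nu(\Psi_0)=t+\nu(\chi)$ and $\nu(\Psi_e)\ge\nu(U)+\nu(\chi)$, where
$\nu(\chi)=0$ if there is no catalyst.
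\end{proof}

A rotation $e^{\pm i\pi P/8}$ is Clifford-conjugate to the $T$ gate up to phase.
It costs one magic state and one uniformly random measurement: apply a CNOT from
the data qubit to $\ket T$, measure the second qubit in the $Z$ basis, and correct
by $S=\mathrm{diag}(1,i)$ if the outcome is $1$.

\begin{lemma}[\cite{Jones,Gidney}]\label{l:and}
Using only uniformly random measurements, one can
{\rm(a)} write the product of two affine Boolean functions of the qubits into a
clean ancilla, with four magic states;
{\rm(b)} erase an ancilla that holds a quadratic Boolean function of the other
qubits, with no magic states.
\end{lemma}
\begin{proof}
(a) Let $Z_a$ and $Z_b$ be the diagonal Pauli operators with eigenvalues $(-1)^a$
and $(-1)^b$, where $a$, $b$ are the two functions, and let $X$ act on the
ancilla. Then
\begin{equation}\label{eq:and}
\exp\bigl(\tfrac{i\pi}8X(I-Z_a-Z_b+Z_aZ_b)\bigr)=(iX)^{ab}.
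\end{equation}
This is a product of four rotations. It maps $\ket0$ to $i^{ab}\ket{ab}$, and
$S^\dagger$ removes the phase.

(b) If the ancilla holds $g(x)$, measure it in the $X$ basis. The outcome is
uniform. It leaves either no phase or the phase $(-1)^{g(x)}$, which is removed
by a Clifford gate.
\end{proof}

\section{The main result}\label{s:main}
\begin{theorem}\label{th:main}
If a unitary $U$ is Clifford in codimension $r$, then
\begin{enumerate}
\item[\rm(1)] $\tu(U)\ge 2\,(\nu(U)-r)$,
\item[\rm(2)] $\tp(U)\ge\gamma\,(\nu(U)-r)$, \quad where $\gamma=1/\log_2\frac32$.
\end{enumerate}
\end{theorem}
Thus the nullity bound essentially doubles, for unbiased circuits, as soon as a
single Pauli constraint turns the gate into a Clifford gate. This is the case for
every controlled gate, and also for the comparator and the incrementer.

We prove the two parts separately. In view of \eqref{eq:k}, it suffices to find a
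branch with $k\ge t/2$ for (1), and with $k\ge t\log_2\frac43$ for (2).

The prime $2$ is totally ramified in every field $\mathbb Q(e^{2\pi i/2^d})$.
Hence the $2$-adic absolute value, normalized by $|2|_2=1/2$, has a unique
extension to $\K$. By uniqueness, $|\bar z|_2=|z|_2$. In particular,
\begin{equation}\label{eq:unit}
|z|_2=1\quad\text{whenever } z\in\K \text{ and } z\bar z=1 .
\end{equation}
We also have $|\sqrt2|_2=2^{-1/2}$ and $|\omega-1|_2=2^{-1/4}$. Put
$$
e_0=\frac{\ket0+\ket1}{1+i},\qquad e_1=\ket1,\qquad
e_x=e_{x_1}\otimes\cdots\otimes e_{x_N}.
$$
The vectors $e_x$ generate the Barnes--Wall lattice over $\mathbb Z[i]$. For
$\psi=\sum_xc_xe_x$ with $c_x\in\K$, define
$$h(\psi)=\max_x|c_x|_2 .$$
Clearly, $h(z\psi)=|z|_2h(\psi)$, $h(\psi\otimes\psi')=h(\psi)h(\psi')$, and
$h(\psi+\psi')\le\max\{h(\psi),h(\psi')\}$. The first assertion of the next lemma
is the known invariance of the lattice \cite{NRS,KSch}; we include the short
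verification.

\begin{lemma}\label{l:h}
Every Clifford gate with entries in $\K$ preserves $h$. Every stabilizer state
with entries in $\K$ has $h=1$, while $h(\ket T)=2^{1/4}$.
\end{lemma}
\begin{proof}
Up to phases, the Clifford gates are generated by $S$, $CZ$, and
$H'=\omega^{-1}H$, where $H$ is the Hadamard gate. We have
$$
Se_0=e_0+ie_1,\quad Se_1=ie_1,\quad
H'e_0=(1-i)e_0+ie_1,\quad H'e_1=e_0-(1-i)e_1,
$$
and $CZ\,e_x=e_x-2\langle11|e_x\rangle e_{11}$, where
$2\langle11|e_x\rangle\in\{-i,1-i,2\}$. So in the basis $(e_x)$ the generators
have entries in $\mathbb Z[i]$, and they do not increase $h$. Being of finite
order, they preserve it. A Clifford gate with entries in $\K$ differs from a
product of generators by a scalar to which \eqref{eq:unit} applies. In the same
way, a stabilizer state with entries in $\K$ has the same value of $h$ as
$e_{1\ldots1}$. Finally, $\ket T=\omega e_0+\frac{\omega-1}{\sqrt2}e_1$.
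\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(1)]
Take an unbiased circuit for $U$ with $t$ magic states and catalyst $\chi$.
Changing global phases, we may assume that its gates have entries in $\K$. Run it
on the stabilizer state $2^{r/2}(I\otimes E)\Phi$, and let $\psi_j$ be the unit
vector $\Psi'_j/\|\Psi'_j\|$. By Lemma~\ref{l:h},
$$h(\psi_0)=2^{t/4}h(\chi).$$
We choose the outcomes one after another, so that $\psi_j$ has entries in $\K$,
an essential measurement decreases $h$ by a factor of at most $\sqrt2$, and the
other steps preserve $h$.

For a Clifford gate, this follows from Lemma~\ref{l:h}. At a deterministic
measurement, we take the sure outcome, and the state does not change. At any
other measurement both outcomes have probability $1/2$, so the two possible unit
vectors are
$$\psi^\pm=(I\pm P)\psi_j/\sqrt2 .$$
If this measurement is not essential, then $h(\psi^\pm)=h(\psi_j)$ by
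Lemmas~\ref{l:count}(a) and~\ref{l:h}, and we take either outcome. If it is
essential, we take the outcome with the larger value of $h$. Since
$\psi^++\psi^-=\sqrt2\,\psi_j$, this value is at least $2^{-1/2}h(\psi_j)$.

The resulting branch has positive probability, so it implements $U$. By
\eqref{eq:E}, its final state is
$2^{r/2}(I\otimes CE)\Phi\otimes\ket{0\ldots0}\otimes\chi$ up to phase. This is
the tensor product of $\chi$ and a stabilizer state, and the latter has entries
in $\K$ because the product and $\chi$ do. So the final value of $h$ is $h(\chi)$.
If the branch has $k$ essential measurements, then
$h(\chi)\ge2^{t/4-k/2}h(\chi)$, that is, $k\ge t/2$. Together with \eqref{eq:k},
this gives $t\ge2(\nu(U)-r)$.
\end{proof}

For a biased measurement, the normalizing factor may have a large $2$-adic
absolute value, and the argument breaks down. We replace it by the following
lemma. Its special case $s=\ket{0\ldots0}$, $\varphi_j=\ket T$ concerns the
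Fourier sparsity of delta functions on $\mathbb Z_4^t$, for which bounds of this
kind are due to Ghasemi and Kopparty \cite{GK}.

\begin{lemma}\label{l:prod}
Let $\varphi_1,\ldots,\varphi_t$ be one-qubit states, none of which is a
stabilizer state. If a $t$-qubit stabilizer state $s$ is a linear combination of
$m$ vectors of the form $P_1\varphi_1\otimes\cdots\otimes P_t\varphi_t$ with
$P_j\in\{I,X,Y,Z\}$, then $m\ge(4/3)^t$.
\end{lemma}
\begin{proof}
One-qubit Clifford gates preserve the hypothesis, and they bring any stabilizer
state to a graph state \cite{VDD}. So we assume that $s$ is proportional to
$\sum_x(-1)^{q(x)}\ket x$, where $q(x)=\sum_{j<l}\Gamma_{jl}x_jx_l$ and $\Gamma$
is a symmetric matrix over $\F$ with zero diagonal.

Choose disjoint sets $A,A'\subseteq\{1,\ldots,t\}$ of the same size $a\ge0$ such
that the submatrix $\Gamma_{AA'}$ is invertible and $a$ is as large as possible.
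Let $D$ be the set of the other $t-2a$ indices. For $j\in D$, define
$u_j,v_j\in\F^A$ by
$$u_j^\top=\Gamma_{jA'}\Gamma_{AA'}^{-1},\qquad v_j=\Gamma_{Aj}.$$
For distinct $j,l\in D$, the submatrix with rows $A\cup\{j\}$ and columns
$A'\cup\{l\}$ is singular. Hence the Schur complement of $\Gamma_{AA'}$ in it
vanishes:
\begin{equation}\label{eq:schur}
\Gamma_{jl}=u_j^\top v_l .
\end{equation}

To each qubit $j\in D$, apply a linear functional $f_j(0)\bra0+f_j(1)\bra1$. This
turns $s$ into a vector on $A\cup A'$, which we regard as a $2^a\times2^a$ matrix
$M$.

(*) \emph{If $f_j(0)^4\ne f_j(1)^4$ for all $j\in D$, then $M$ is invertible.}
Write $x=(p,y,p')$ according to the partition $A$, $D$, $A'$. Omit the
normalization of $s$, multiply row $p$ by $(-1)^{q(p,0,0)}$, and multiply column
$p'$ by $(-1)^{q(0,0,p')}$. The matrix becomes
$$
\sum_{y\in\F^D}\Bigl(\prod_{j\in D}f_j(y_j)\Bigr)(-1)^{q(0,y,0)}\,
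Z^{\sum_jy_jv_j}X^{\sum_jy_ju_j}\,W,
$$
where $W(p,p')=(-1)^{p^\top\Gamma_{AA'}p'}$ is an invertible matrix. By
\eqref{eq:schur}, $(-1)^{q(0,y,0)}$ is exactly the sign that appears when all the
$X$ factors are moved to the right in the ordered product
$\prod_j(Z^{v_j}X^{u_j})^{y_j}$. So the matrix equals
$$
\Bigl(\prod_{j\in D}\bigl(f_j(0)I+f_j(1)Z^{v_j}X^{u_j}\bigr)\Bigr)W .
$$
The eigenvalues of $Z^{v_j}X^{u_j}$ are fourth roots of unity. Hence every factor
is invertible, which proves (*).

Now for each $j\in D$ choose $R_j\in\{I,X,Y,Z\}$ uniformly and independently, and
let $f_j$ be a nonzero functional vanishing on $R_j\varphi_j$. Since
$R_j\varphi_j$ is not a stabilizer state, $f_j(0)^4\ne f_j(1)^4$. So $M$ always
has rank $2^a$. On the other hand, each of the $m$ terms contributes a matrix of
rank at most one, and it contributes zero if $P_j=R_j$ for some $j\in D$. Taking
expectations, we get $2^a\le m(3/4)^{t-2a}$. Thus $m\ge(9/8)^a(4/3)^t$.
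\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(2)]
Take a branch that implements $U$ with $t$ magic states. Extend it by measuring
all auxiliary qubits in the $Z$ basis, with outcomes at which $\eta$ has a nonzero
amplitude. The extended branch still implements $U$; let $k$ be the number of its
essential measurements. By \eqref{eq:E}, its final vector $\Psi'_e$ is a nonzero
multiple of a stabilizer state. In particular, all $\Psi'_j$ are nonzero.

By Lemma~\ref{l:count}(a), every step other than an essential measurement acts on
$\Psi'_j$ as a scalar multiple of a Clifford gate. An essential measurement acts
as a combination of two Pauli operators. Moving the Clifford gates to the left,
we find a Clifford gate $G$ such that $G^{-1}\Psi'_e$ is a linear combination of
at most $2^k$ vectors $P\Psi'_0$, where $P$ is a Pauli operator.

The vector $\Psi'_0$ is the tensor product of $\ket T^{\otimes t}$ and a vector of
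the other qubits. Project those other qubits onto a computational basis vector,
chosen so that the image of $G^{-1}\Psi'_e$ is nonzero. The image is a multiple of
a $t$-qubit stabilizer state, and it is a combination of at most $2^k$ Pauli
translates of $\ket T^{\otimes t}$. By Lemma~\ref{l:prod} and \eqref{eq:k},
$$t\log_2\tfrac43\le k\le t-\nu(U)+r,$$
that is, $t\log_2\frac32\ge\nu(U)-r$.
\end{proof}

The last proof uses only that $\ket T$ is a one-qubit non-stabilizer state. So
the bound (2) remains true if the magic states are replaced by arbitrary
one-qubit states, which may all be different.

\section{On the gates that attain the bound}\label{s:gates}
We begin with arithmetic. A permutation $F$ of $\F^m$ is identified with the
unitary $\ket x\mapsto\ket{F(x)}$. If $F$ is affine on an affine subspace of
codimension $r$, then it agrees there with an affine permutation, and so it is
Clifford in codimension $r$. Recall that $u$ is a \emph{linear structure} of a
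function $F$ if $F(x+u)+F(x)$ is constant.

\begin{lemma}\label{l:perm}
Let $\rho$ be the dimension of the span of the coordinates of $F$ modulo the
affine functions, and let $\kappa$ be the dimension of the space of linear
structures of $F$. Then $\nu(F)=m+\rho-\kappa$.
\end{lemma}
\begin{proof}
The vector $\sum_x\ket x\ket{F(x)}$ is an eigenvector of $X^{(u,u')}Z^{(v,v')}$
if and only if $F(x+u)=F(x)+u'$ for all $x$ and $v\cdot x+v'\cdot F(x)$ is
constant. The pairs $(u,u')$ of this kind form a space of dimension $\kappa$, and
the pairs $(v,v')$ form a space of dimension $m-\rho$.
\end{proof}

For $n$-bit integers $a$, $b$ and a bit $z$, define
\begin{align*}
\mathrm{CMP}_n&:\ (a,b,z)\mapsto(a,\,b,\,z\oplus[a>b]),&&n\ge1,\\
\mathrm{INC}_n&:\ a\mapsto a+1\bmod2^n,&&n\ge3,\\
\mathrm{ADD}_n&:\ (a,b)\mapsto(a,\,a+b\bmod2^n),&&n\ge2.
\end{align*}

\begin{proposition}\label{p:arith}
We have
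$$\tu(\mathrm{CMP}_n)=4n,\qquad\tu(\mathrm{INC}_n)=4n-8,\qquad
\tu(\mathrm{ADD}_n)=4n-4 .$$
For each of these gates, $\tp\ge\frac\gamma2\,\tu>0.854\,\tu$.
\end{proposition}
\begin{proof}
Let $a_j$, $b_j$ be the bits of $a$, $b$, with $j=0$ the least significant. The
carries of the sum of $a$ and $b$ are $c_0=0$ and
$$c_{j+1}=a_jb_j+c_j(a_j+b_j)=(a_j+c_j)(b_j+c_j)+c_j$$
(over $\F$).

(*) \emph{As a function of its $2j$ variables, $c_j$ has no nonzero linear
structure.} This is trivial for $j=0$. Consider a shift that adds $\alpha$ to
$a_j$, adds $\beta$ to $b_j$, and changes $c_j$ by a function $\Delta$ of the lower
bits. It changes $c_{j+1}$ by
$$a_j(\beta+\Delta)+b_j(\alpha+\Delta)+\alpha\beta+(\alpha+\beta)(c_j+\Delta).$$
If this is constant, then $\Delta=\alpha=\beta$ is constant. By induction, the
shift is zero on the lower bits. So $\Delta=0$, and $\alpha=\beta=0$.

\emph{Lower bounds.} After complementing the bits of $b$, the comparator adds
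$c_n$ to $z$. Here $m=2n+1$, $\rho=1$, and $\kappa=1$ by (*), so $\nu=2n+1$. On
the hyperplane $a_{n-1}=b_{n-1}$ we have $c_n=a_{n-1}$, so we can take $r=1$.

The incrementer adds $a_0a_1\cdots a_{j-1}$ to the $j$th bit, so $m=n$ and
$\rho=n-2$. A product of $n-1\ge2$ variables has no nonzero linear structure in
these variables, so $\kappa=1$ and $\nu=2n-3$. The gate is affine on the
hyperplane $a_0=0$, so $r=1$.

The adder adds $a_j+c_j$ to $b_j$. The function $c_j$ contains the monomial
$a_{j-1}b_{j-1}$, which is absent from the earlier carries. Hence $\rho=n-1$.
By (*) for $c_{n-1}$, we have $\kappa=2$, so $\nu=3n-3$. The gate is affine on the
subspace $a_0=\dots=a_{n-2}=0$, so $r=n-1$.

Thus $\nu-r$ equals $2n$, $2n-4$, and $2n-2$, respectively, and
Theorem~\ref{th:main} applies.

\emph{Upper bounds} (as in \cite{Gidney}). Compute the nonlinear carries in
increasing order by Lemma~\ref{l:and}(a). There are $n$, $n-2$, and $n-1$ of them,
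respectively. Then go through the positions in decreasing order. At each
position, update the output bit, if there is one, and erase the carry into this
position by Lemma~\ref{l:and}(b). At that moment the carry is a quadratic function
of the bits and the carry at the previous position, which are still intact.
\end{proof}

Next we consider controlled gates. For an $n$-qubit unitary $V$, put
$\Lambda(V)=\ket0\bra0\otimes I+\ket1\bra1\otimes V$ and
$$\delta(V)=2n-\dim\{P:VPV^\dagger=\pm P\}.$$
For Clifford gates, $\delta$ is the Pauli displacement of \cite{LHCAR}, where the
nullity $\delta+1$ of the controlled gate is also computed.

\begin{proposition}\label{p:ctrl}
For every unitary $V$,
$$\tu(\Lambda(V))\ge2\delta(V),\qquad\tp(\Lambda(V))\ge\gamma\,\delta(V).$$
If $V$ is a product of the gates $H$, $S$, $CZ$, then
$\tu(\Lambda(V))\le2\delta(V)+1$, and at least one of $\Lambda(V)$,
$\Lambda(\omega V)$ has $\tu=2\delta(V)$.
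\end{proposition}
\begin{proof}
\emph{Lower bounds.} We may assume that $\delta(V)>0$, so $V$ is not proportional
to a Pauli operator. The conjugate of $X\otimes P$ or $Y\otimes P$ by $\Lambda(V)$
has a block proportional to $VP$, and therefore is not a Pauli operator. The
conjugate of $I\otimes P$ or $Z\otimes P$ is a Pauli operator exactly when
$VPV^\dagger=\pm P$. By \eqref{eq:nu}, $\nu(\Lambda(V))=\delta(V)+1$. The gate is
the identity when the control is $0$, so Theorem~\ref{th:main} applies with $r=1$.

\emph{Upper bound.} We use the classical reduction by symplectic transvections.
Let $L$ be the symplectic map of $\F^{2n}$ induced by $V$; then $\delta(V)$ is the
rank of $N=L+I$.

Suppose that $\langle x,Lx\rangle=1$ for some $x$, and put $P=x+Lx$. The gate
$e^{i\pi P/4}$ induces the map $y\mapsto y+\langle y,P\rangle P$, which sends $Lx$
to $x$ and fixes every fixed vector of $L$. So splitting off this factor
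decreases $\delta$. Its controlled version is
$e^{i\pi(I\otimes P)/8}e^{-i\pi(Z\otimes P)/8}$, which costs two magic states.

Repeat this until $\langle x,Lx\rangle=0$ for all $x$. Then the form
$\langle x,Ny\rangle$ is alternating, of some rank $2p$. Hence
$$Ny=\sum_{l=1}^p\bigl(\langle u_l,y\rangle v_l+\langle v_l,y\rangle u_l\bigr),$$
where the $u_l$, $v_l$ form a basis of the image of $N$. Also
$\langle x,Ly\rangle=\langle Lx,y\rangle$, which gives $\langle Nx,Ny\rangle=0$.
So all $u_l$, $v_l$ commute, and $L$ is induced by the product of the $p$ gates
$I-\frac12(I-u_l)(I-v_l)$. The controlled version of each of them is
Clifford-conjugate to $CCZ$ and costs four magic states by Lemma~\ref{l:and}.

We have spent at most $2\delta(V)$ magic states. What remains of $V$ is a Pauli
operator times a scalar. The scalar belongs to the group generated by $H$, $S$,
$CZ$, so it is a power of $\omega$. Controlling it is free if the power is even,
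and costs one magic state otherwise.
\end{proof}

\begin{example}
The swap of two $n$-qubit registers $a$, $b$ has $\delta=2n$. With control $c$, it
is implemented by computing $c(a_j+b_j)$, adding it to $a_j$ and $b_j$, and erasing
it, for every $j$. So the controlled swap has $\tu=4n$ and $\tp>3.419\,n$.
Similarly, $\delta(H^{\otimes n})=n$, and a controlled Hadamard gate is $CZ$
conjugated by one rotation $e^{-i\pi Y/8}$. So $\tu(\Lambda(H^{\otimes n}))=2n$.
\end{example}

\begin{example}
The multiply controlled $Z$ gate on $n\ge3$ qubits is $\Lambda(V)$ with
$\delta(V)=n-1$, so $\tu\ge2n-2$. For $n=4$ this agrees with \cite{BM} and with the
six-$T$ circuit of Gidney and Jones \cite{GJ}. For larger $n$, their construction
uses $4n-10$ $T$ gates, and Theorem~\ref{th:main} does not close the gap.
\end{example}

Two problems remain open. One is the $T$-count of the multiply controlled $Z$
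gate. The other is whether $\gamma$ can be replaced by $2$, that is, whether biased
measurements and postselection are useless for the gates of
Proposition~\ref{p:arith} and for the controlled swap. This would follow if every
branch that turns $t$ magic states into a stabilizer state had at least $t/2$
essential measurements. No larger fraction is possible, since measuring
$Z\otimes Z$ on $\ket T\ket T$ gives a stabilizer state for both outcomes.

\end{document}
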